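\documentclass[reqno,a4paper,final]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[unicode]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newlist{thm_enum}{enumerate}{1}
\setlist[thm_enum]{label=\normalfont(\alph*)}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IE}{\mathbb{E}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\biggnorm}[1]{\biggl\lVert#1\biggr\rVert}
\DeclareMathOperator{\Id}{Id}
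\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\mt}{mt}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Banach spaces with the maximal regularity property]{On the structure of Banach spaces with the maximal regularity property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there is a separable reflexive Banach space, not isomorphic to a Hilbert space, on which every analytic semigroup has maximal regularity and every sectorial operator has a bounded $H^{\infty}$-calculus. In the opposite direction, we show that a space with a Schauder basis on which every bounded analytic semigroup has maximal regularity is asymptotically Hilbertian and is an $\ell_2$-sum of finite-dimensional spaces.
\end{abstract}

\maketitle

\section{Introduction}

The regularity theory of analytic semigroups is simplest on Hilbert spaces, and one would like to know how much of it is peculiar to them. We study this question for maximal regularity. Banach spaces are complex unless stated otherwise. As in~\cite{Fac14}, a densely defined operator $A$ on a Banach space $X$ is called \emph{pseudo-sectorial} if, for some $\omega\in(0,\pi)$, its spectrum lies in the closure of $\Sigma_\omega=\{z\neq0:\abs{\arg z}<\omega\}$ and $\lambda(\lambda-A)^{-1}$ is bounded outside every larger sector. The infimum of these $\omega$ is $\omega(A)$. If $\omega(A)<\frac{\pi}{2}$, then $-A$ generates a bounded analytic semigroup, and $A$ has \emph{maximal regularity} if the mild solution
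\[
u(t)=\int_0^t e^{-(t-s)A}f(s)\,ds
\]
of $u'+Au=f$, $u(0)=0$, satisfies $Au\in L_2([0,1];X)$ for all $f\in L_2([0,1];X)$. The map $f\mapsto Au$ is then bounded. The space $X$ has the \emph{maximal regularity property} (MRP) if every such $A$ has maximal regularity.

On a UMD-space, maximal regularity follows from a bounded $H^\infty(\Sigma_\theta)$-calculus for some $\theta<\frac{\pi}{2}$~\cite{DV87}, and the structure behind this calculus is known on the classical spaces. On Hilbert spaces it amounts to similarity to a contractive analytic semigroup, by a theorem of C.~Le Merdy~\cite{LeM98}. On reflexive $L_p$-spaces, by results of L.~Weis~\cite{Wei01} and S.~Fackler~\cite{Fac14}, it amounts to similarity to a subspace-quotient of a positive contractive analytic semigroup. Maximal regularity itself needs no structure at all on a Hilbert space: L.~de Simon~\cite{Sim64} showed that Hilbert spaces have (MRP). The question of which other spaces have it goes back to H.~Br\'ezis.

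The nonseparable space $L_\infty$ has (MRP), because all $C_0$-semigroups on it have bounded generators~\cite{Lot85}. N.~Kalton and G.~Lancien~\cite{KL00} proved that (MRP) characterizes Hilbert spaces among spaces with an unconditional basis and among separable Banach lattices. In~\cite{KL02} they proved that a UMD-space with a finite-dimensional decomposition and (MRP) is an $\ell_2$-sum of finite-dimensional spaces. Their work left open whether Hilbert space is the only separable space with (MRP), or at least the only one with a Schauder basis. We refer to~\cite{Fac15} for a survey and to~\cite{LNVW26} for recent counterexamples of a different kind.

We answer the question for separable spaces in the negative. By Theorem~\ref{thm:counterexample}, there is a separable reflexive non-Hilbertian space on which every $C_0$-semigroup has a bounded generator and every pseudo-sectorial operator $A$ has a bounded $H^\infty(\Sigma_\theta)$-calculus for all $\theta>\omega(A)$. The proof is short, but it rests on deep theorems of Argyros--Motakis~\cite{AM14} and Szankowski~\cite{Sza78}.

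Most of the paper goes into showing that nothing similar happens in the presence of a basis. A Banach space is \emph{asymptotically Hilbertian} if there is a constant $C$ such that, for every $n$, some subspace of finite codimension has all its $n$-dimensional subspaces $C$-isomorphic to $\ell_2^n$. We prove in Theorem~\ref{thm:fdd} that every space with a finite-dimensional decomposition and (MRP) is asymptotically Hilbertian and is an $\ell_2$-sum of finite-dimensional spaces. Theorem~\ref{thm:structure} gives a version of the first assertion for arbitrary Schauder decompositions. No assumption of UMD, type or reflexivity is made. The first assertion restricts the geometry inside the finite-dimensional summands, which the theorem of~\cite{KL02} leaves free. The question for spaces with a basis thus has a positive answer outside the class of asymptotically Hilbertian $\ell_2$-sums. We do not settle it inside this class.

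From~\cite{KL00,KL02} we take the idea of perturbing a Schauder decomposition and testing the associated multiplier on lacunary frequencies. The main new ingredient is the tree construction of Section~\ref{sec:tree}. It turns repeated copies of a non-Hilbertian finite-dimensional space into a semigroup without maximal regularity, and it does not need these copies to be complemented.

\section{Maximal Regularity and Martingale Transforms}

Let $r_1,\dots,r_n$ be the coordinate functions on $D_n=\{-1,1\}^n$, equipped with the uniform probability. For $f\in L_2(D_n;X)$ let $d_kf$ be the $k$-th martingale difference of $f$. Thus $d_kf=r_kv_k$, where $v_k$ is \emph{predictable}, i.e.\ depends only on $r_1,\dots,r_{k-1}$. For $T_1,\dots,T_n\in\mathcal{B}(X)$ we denote by $\mt(T_k)$ the norm of the operator
\[
L_2(D_n;X)\to L_2(D_n;X),\qquad f\mapsto\sum_{k=1}^nT_kd_kf.
\]
This quantity is a norm in the tuple $(T_k)$. It does not increase if some of the operators are omitted, and $\mt(T_k^*)=\mt(T_k)$. With the notation $\Rad(x_k)=\norm{\sum_kr_kx_k}_{L_2(D_n;X)}$ one has
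\begin{equation}\label{eq:rad}
\Rad(T_kx_k)\le\mt(T_k)\Rad(x_k).
\end{equation}

For projections we write $Q\preceq Q'$ if $QQ'=Q'Q=Q$, and we call a sequence $Q_1\preceq Q_2\preceq\cdots$ a \emph{chain}. The following proposition is the only place where (MRP) is used. It is a martingale form of the basic estimate in~\cite{KL00}, and the choice of frequencies imitates Bourgain's transference argument~\cite{Bou83}.

\begin{proposition}\label{prop:martingale}
Let $X$ have (MRP) and let $(Q_k)_{k\ge1}$ be a bounded chain of projections converging strongly to $\Id$. Then $\sup_n\mt(Q_1,\dots,Q_n)<\infty$.
\end{proposition}

\begin{proof}
Put $Q_0=0$ and $\Delta_j=Q_j-Q_{j-1}$. Choose positive numbers $\lambda_k$ and integers $m_k$ recursively so that $1=\lambda_1<2^{m_1}<\lambda_2<2^{m_2}<\cdots$ and
\begin{equation}\label{eq:lacunary}
\sum_{k}2^k\biggl(\sum_{j\le k}\frac{\lambda_j}{2^{m_k}}+\sum_{j>k}\Bigl(\frac{2^{m_k}}{\lambda_j}\Bigr)^{1/2}\biggr)<\infty.
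\end{equation}
Since $(\lambda_j)$ is increasing, the Schauder multiplier $A=\sum_j\lambda_j\Delta_j$ satisfies $\omega(A)=0$ and $e^{-tA}=\sum_je^{-t\lambda_j}\Delta_j$, see~\cite{BC91,Ven93}. By assumption it has maximal regularity.

We realize $r_k$ on $[0,1]$ as $\sign\sin(2^{m_k}\pi t)$. Let $f\in L_2(D_n;X)$ have norm one. By density we may assume that $f$ takes its values in some $Q_lX$, and after subtracting its mean and renormalizing, that $f=\sum_kd_kf$. Regard $f$ as a function on $[0,1]$, extended by zero. The corresponding solution satisfies
\[
Au=\sum_{j,k}\Delta_j(h_j*d_kf),\qquad h_j(t)=\lambda_je^{-\lambda_jt}\quad(t\geq0).
\]
The function $d_kf$ depends on $k$ signs, so $\norm{d_kf}_\infty\le2^{k+1}$. On $[0,1]$ its primitive is bounded by $2^{-m_k}\norm{d_kf}_\infty$, and integration by parts gives
\[
\norm{h_j*d_kf}_{L_2([0,1];X)}\le2\lambda_j2^{-m_k}\norm{d_kf}_\infty.
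\]
Moreover, $d_kf$ is constant on each dyadic interval of length $2^{-m_k}$. If $a$ is the left endpoint of such an interval, then $\norm{(h_j*d_kf-d_kf)(t)}\le2e^{-\lambda_j(t-a)}\norm{d_kf}_\infty$ on it. Hence
\[
\norm{h_j*d_kf-d_kf}_{L_2([0,1];X)}\le2(2^{m_k}/\lambda_j)^{1/2}\norm{d_kf}_\infty.
\]
We use the first estimate for $j\le k$ and the second for $j>k$. By~\eqref{eq:lacunary}, the norm of $Au-\sum_k(\Id-Q_k)d_kf$ is bounded independently of $n$ and $f$. The same is true for the norm of $Au$, and the assertion follows.
\end{proof}

\section{Perturbations of a Schauder Decomposition}

From here up to Theorem~\ref{thm:fdd}, $X$ is a space with (MRP) and a Schauder decomposition $(X_n)_{n\geq1}$ into nonzero subspaces, with partial sum projections $P_n$. For an interval $J\subset\IN$ let $P_J$ be the natural projection onto the closed span of $(X_n)_{n\in J}$. After renorming we have $\norm{P_J}\le1$ for all $J$. The symbols $\lesssim$ and $\simeq$ hide constants which depend only on $X$ and the decomposition.

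A vector $x$, a functional $x^*$ or an operator $u\colon F\to X$ is \emph{supported in} $J$ if $P_Jx=x$, $P_J^*x^*=x^*$ or $P_Ju=u$, respectively. If $J$ is finite, we speak of a \emph{block}, and each block is understood to come with such an interval. We write $x<y$ if the interval of $x$ lies to the left of that of $y$, and we say that $x$ lies \emph{beyond} $N$ if its interval is contained in $(N,\infty)$. A block vector is normed by a functional supported in the same interval. We write $y\otimes x^*$ for the operator $x\mapsto x^*(x)y$.

We first localize Proposition~\ref{prop:martingale}.

\begin{lemma}\label{lem:chains}
For every $L\ge1$ there are $N(L)$ and $\kappa(L)$ such that $\mt(Q_k)\le\kappa(L)$ for all chains
\[
P_a\preceq Q_1\preceq\dots\preceq Q_n\preceq P_b
\]
with $N(L)\le a\le b$ and $\max_k\norm{Q_k}\le L$.
\end{lemma}

\begin{proof}
Otherwise there are $a_1\le b_1<a_2\le b_2<\cdots$ and, between $P_{a_i}$ and $P_{b_i}$, a chain bounded by $L$ with $\mt(Q_k)\ge i$. Written one after the other, these chains form a bounded chain converging strongly to $\Id$. This contradicts Proposition~\ref{prop:martingale}.
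\end{proof}

Put $N_0=N(2)$. Most of our chains come from the corners of a matrix, which itself may have large norm.

\begin{lemma}\label{lem:corners}
Let $S=\sum_iy_i\otimes x_i^*$ be a finite sum of tensors of block vectors and block functionals beyond $N_0$. Assume that the interval of every $y_i$ is disjoint from the interval of every $x_j^*$. For $N_0\le n_1<\dots<n_l$ let
\[
C_k=(\Id-P_{n_k})SP_{n_k}
\]
be the corner of $S$ at $n_k$. Then $\mt(C_k)\lesssim\max_k\norm{C_k}$.
\end{lemma}

\begin{proof}
By homogeneity we may assume $\max_k\norm{C_k}=1$. Put $Q_k=P_{n_k}+C_k$. The assumption gives $SP_JS=0$ for every interval $J$, and so $C_jC_k=0$ for all $j,k$. For $k\le j$ we have $P_{n_k}C_j=0$ and $C_kP_{n_j}=C_k$, whence $Q_kQ_j=Q_k$. Further,
\[
Q_jQ_k=P_{n_k}+(P_{n_j}-P_{n_k})SP_{n_k}+(\Id-P_{n_j})SP_{n_k}=Q_k.
\]
Thus $(Q_k)$ is a chain bounded by $2$, and it lies between $P_{N_0}$ and some $P_b$. Lemma~\ref{lem:chains} gives $\mt(C_k)\le\mt(Q_k)+\mt(P_{n_k})\le2\kappa(2)$.
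\end{proof}

\begin{remark}\label{rem:duality}
Taking adjoints preserves chains, norms and $\mt$. Hence Lemma~\ref{lem:chains} holds on $X^*$, with $P_n^*$ in place of $P_n$, for chains of adjoint projections. The proof of Lemma~\ref{lem:corners} then shows that this lemma also holds on $X^*$, with the roles of block vectors and block functionals exchanged.
\end{remark}

\section{Block Sequences}

Since the decomposition may be conditional, we need a supply of unconditional blocks. It is provided by a classical argument of Brunel and Sucheston~\cite{BS74}, which we recall in vector-valued form.

\begin{definition}
A finite-dimensional normed space $F$ is \emph{repeated} in $X$ if there are block operators $u_1<u_2<\cdots$ from $F$ to $X$ with $\norm{x}\le\norm{u_ix}\le2\norm{x}$ for all $x\in F$. The same definition is used for $X^*$.
\end{definition}

\begin{lemma}\label{lem:bs}
Let $F$ be repeated in $X$ or in $X^*$ by means of $(u_i)$. Then there is a norm $\norm{\cdot}_0$ on the finitely supported $F$-valued sequences such that, for some subsequence of $(u_i)$ and all its further subsequences, the operators $v_i=u_{2i-1}-u_{2i}$ satisfy $\norm{x}\le\norm{v_ix}\le4\norm{x}$ and
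\begin{equation}\label{eq:bs}
\tfrac12\norm{(x_k)}_0\le\biggnorm{\sum_{k=1}^nv_{i_k}x_k}\le2\norm{(x_k)}_0\qquad(n\le i_1<\dots<i_n).
\end{equation}
The norm $\norm{\cdot}_0$ is unchanged if zeros are inserted, and it does not increase if an entry is replaced by zero. In particular, the sum in~\eqref{eq:bs} has norm $\simeq\Rad(v_{i_k}x_k)$.
\end{lemma}

\begin{proof}
By Ramsey's theorem and a diagonal argument we pass to a subsequence such that, for every $n$, the norms $\norm{\sum_{k\le n}u_{i_k}x_k}$ with $i_1<\dots<i_n$ converge as $i_1\to\infty$, uniformly on bounded subsets of $F^n$. The limit dominates $\max_k\norm{x_k}$ and is unchanged if zeros are inserted. Let $\norm{(x_k)}_0$ be its value at $(x_1,-x_1,\dots,x_n,-x_n)$. A further subsequence satisfies~\eqref{eq:bs}.

Now replace one pair $(x_k,-x_k)$ by a string of $l+1$ entries, and put the pair at two adjacent places of the string, with zeros elsewhere. All $l$ ways of doing so give the same norm. The average of the $l$ strings is $(x_k/l,0,\dots,0,-x_k/l)$. Letting $l\to\infty$, we see that deleting the pair does not increase the norm.
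\end{proof}

For $i>N_0$ choose unit vectors $w_i\in X_i$ and unit functionals $w_i^*$ supported in $\{i\}$ with $w_i^*(w_i)=1$. We apply Lemma~\ref{lem:bs} with $F=\IC$ to both sequences, along a common subsequence, and put
\[
z_i=w_{2i-1}-w_{2i},\qquad z_i^*=\tfrac12(w_{2i-1}^*-w_{2i}^*).
\]
Then $z_i$ and $z_i^*$ are supported in a common interval $I_i$, we have $I_1<I_2<\cdots$, and $z_i^*(z_i)=1$. These objects are fixed from now on. We call finite intervals $J_1,\dots,J_n$ \emph{separated} if there are indices $n\le i_0<\dots<i_n$ with
\[
I_{i_0}<J_1<I_{i_1}<J_2<\dots<J_n<I_{i_n}.
\]
As in~\cite{KL00}, the next step relies on Zippin's theorem~\cite{Zip66}: a normalized basis which is equivalent to all its normalized block bases is equivalent to the unit vector basis of $c_0$ or of some $\ell_p$.

\begin{proposition}\label{prop:exponent}
There is $p\in[1,\infty]$ such that, for all vectors $x_k$ and functionals $x_k^*$ supported in separated intervals $J_1,\dots,J_n$,
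\begin{equation}\label{eq:exponent}
\Rad(x_k)\simeq\bigl\lVert(\norm{x_k})_k\bigr\rVert_p,\qquad\Rad(x_k^*)\simeq\bigl\lVert(\norm{x_k^*})_k\bigr\rVert_{p'}.
\end{equation}
\end{proposition}

\begin{proof}
We may omit terms that vanish. Suppose first that $x_1<y_1<\dots<x_n<y_n$ are blocks beyond $N_0$ with $\norm{y_k}\le\norm{x_k}$. Choose $\xi_k$ supported in the interval of $x_k$ with $\xi_k(x_k)=1$ and $\norm{\xi_k}=1/\norm{x_k}$. The corner of $\sum_jy_j\otimes\xi_j$ at the right endpoint of this interval is $y_k\otimes\xi_k$. Hence Lemma~\ref{lem:corners} and~\eqref{eq:rad} give $\Rad(y_k)\lesssim\Rad(x_k)$.

Let $\norm{\cdot}_0$ be the norm on $c_{00}$ which Lemma~\ref{lem:bs} attaches to $(z_i)$. For $x_k$ as in the statement we obtain
\[
\Rad(\norm{x_k}z_{i_k})\lesssim\Rad(x_k)\lesssim\Rad(\norm{x_k}z_{i_{k-1}}),
\]
and therefore $\Rad(x_k)\simeq\norm{(\norm{x_k})_k}_0$. Let now $b_1,\dots,b_n$ be successive normalized blocks in $(c_{00},\norm{\cdot}_0)$. We transplant them to linear combinations $x_k$ of vectors $z_i$ with large indices, leaving an unused $z_i$ before, between and after them. Then $\norm{x_k}\simeq1$, and by unconditionality
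\[
\biggnorm{\sum_ka_kb_k}_0\simeq\Rad(a_kx_k)\simeq\norm{(a_k)}_0
\]
for all scalars $a_k$. By Zippin's theorem, $\norm{\cdot}_0\simeq\norm{\cdot}_p$ for some $p\in[1,\infty]$. This proves the first equivalence.

The lower bound for $\Rad(x_k^*)$ follows by pairing $\sum_k r_kx_k^*$ with $\sum_k r_kx_k$, where $x_k$ is supported in $J_k$. For the upper bound let $f\in L_2(D_n;X)$ with $\norm{f}\le1$. Write $x_k^*(d_kf)=\norm{x_k^*}r_k\alpha_k$ with predictable scalars $\alpha_k$. Lemma~\ref{lem:corners}, applied to $\sum_kz_{i_k}\otimes x_k^*/\norm{x_k^*}$, yields
\[
\norm{(\IE\alpha_k)_k}_p\le\IE\norm{(\alpha_k)_k}_p\simeq\IE\biggnorm{\sum_kr_k\alpha_kz_{i_k}}\lesssim1.
\]
Consequently
\[
\biggl\lvert\IE\sum_kr_kx_k^*(f)\biggr\rvert=\biggl\lvert\sum_k\norm{x_k^*}\,\IE\alpha_k\biggr\rvert\lesssim\bigl\lVert(\norm{x_k^*})_k\bigr\rVert_{p'},
\]
and it remains to take the supremum over $f$.
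\end{proof}

We call indices $n<i_1<\dots<i_n$ \emph{sparse} if no two of them are consecutive integers. The intervals $I_{i_k}$ are then separated, so that
\begin{equation}\label{eq:sparse}
\biggnorm{\sum_{k=1}^na_kz_{i_k}}\simeq\norm{a}_p,\qquad\biggnorm{\sum_{k=1}^na_kz_{i_k}^*}\simeq\norm{a}_{p'}.
\end{equation}
In particular, $\norm{(z_{i_k}^*(x))_k}_p\lesssim\norm{x}$ for all $x\in X$. From now on we use only Lemmas~\ref{lem:chains}, \ref{lem:corners} and~\ref{lem:bs} and the estimates~\eqref{eq:exponent} and~\eqref{eq:sparse}. By Remark~\ref{rem:duality} these are symmetric under the exchange of $(X,z_i,p)$ and $(X^*,z_i^*,p')$, so each argument has a dual version.

The extreme exponents are excluded by a chain modelled on the summing basis.

\begin{lemma}\label{lem:extreme}
One has $1<p<\infty$.
\end{lemma}

\begin{proof}
By symmetry it suffices to exclude $p=1$. Assume $p=1$, take $n$ sparse indices, and write $z_k,z_k^*$ for the corresponding blocks. Let $n_k$ be the right endpoint of the interval of $z_k$, and put
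\[
\xi_k=\sum_{j=k+1}^nz_j^*,\qquad Q_k=P_{n_k}+z_{k+1}\otimes\xi_k\qquad(1\le k<n).
\]
By~\eqref{eq:sparse} the $Q_k$ are bounded by a constant $L$ which does not depend on $n$ or on the indices. We may therefore take all blocks beyond $N(L)$. For $k\le l$ one has $P_{n_k}Q_l=P_{n_k}$ and $\xi_kQ_l=\xi_k$, so $Q_kQ_l=Q_k$. For $k<l$ the range of $Q_k$ lies in $P_{n_l}X$, on which $Q_l$ is the identity. Thus Lemma~\ref{lem:chains} applies to $(Q_k)$. Since $Q_kz_n=z_{k+1}$, we get
\[
n-1\simeq\Rad(Q_kz_n)\le\kappa(L)\sqrt{n-1}\,\norm{z_n},
\]
which is false for large $n$.
\end{proof}

\section{The Tree Construction}\label{sec:tree}

So far we have compared the blocks with one another. We now look inside them. The idea is to let the same input feed $h$ operators, one on each level of a tree. On a random input all $h$ levels contribute. A corner, however, meets only one branch, and along a branch the operators act on almost disjoint parts of the input.

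\begin{proposition}\label{prop:tree}
Let $F$ be repeated in $X$. Then for all $n$ and all $x_1,\dots,x_n\in F$
\[
\biggl(\IE\biggnorm{\sum_{i=1}^nr_ix_i}^p\biggr)^{1/p}\lesssim\biggl(\sum_{i=1}^n\norm{x_i}^p\biggr)^{1/p},
\]
with a constant independent of $F$ and $n$. The same holds with $p'$ in place of $p$ if $F$ is repeated in $X^*$.
\end{proposition}

\begin{proof}
By symmetry we only treat $X$. Fix $n$ and let $T\ge1$ be the best constant in the inequality for $n$ vectors of $F$. It is attained at some $x_i=a_iy_i$ with $\norm{y_i}=1$, $a_i\ge0$ and $\sum_ia_i^p=1$. Let $G=L_p(D_n;F)$ and define
\[
U\colon\ell_p^n\to G,\qquad Ub=\frac1T\sum_{i=1}^nb_ir_iy_i.
\]
For all $i$ and all signs $\epsilon_i$ we have
\begin{equation}\label{eq:U}
\norm{U}\le1,\qquad\norm{Ue_i}=1/T,\qquad\norm{U(\epsilon_ia_i)_i}=1.
\end{equation}

\emph{Step 1: The tree.} Let $h=\lceil T^p\rceil$, so that $T^p\le h\le2T^p$. The words of length $h$ in the letters $1,\dots,n$ are called \emph{leaves}. They form a set $\Omega$, which we order lexicographically. The words of length $0,\dots,h-1$ are called \emph{nodes}. A leaf lies \emph{below} a word if it begins with this word. The leaves below a given word form an interval of $\Omega$.

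For a node $\nu$ of length $l$ let $G_\nu$ be the $\ell_p$-sum of copies of $G$ indexed by the words $\mu$ of length $h-l-1$, and put
\[
U_\nu\colon\ell_p(\Omega)\to G_\nu,\qquad U_\nu b=\bigl(U(b_{\nu i\mu})_{i=1}^n\bigr)_\mu.
\]
The operator $U_\nu$ is a contraction and depends only on the coordinates below $\nu$. By~\eqref{eq:U},
\begin{equation}\label{eq:child}
\norm{U_\nu b}\le\norm{b}_p/T\qquad\text{if $b$ is supported below a single word $\nu i$.}
\end{equation}

\emph{Step 2: Placing the tree in $X$.} List the leaves in increasing order, and insert each node after the last leaf below it and before the next leaf. Each $G_\nu$ is isometric to a finite $\ell_p$-sum of copies of $F$. Let $(v_i)$ be the block operators on $F$ given by Lemma~\ref{lem:bs}.

We go through the list and choose blocks, each lying to the right of all earlier ones. For a leaf $\omega$ we choose one of the pairs $(z_i,z_i^*)$ and call it $(z_\omega,z_\omega^*)$. For a node $\nu$ we choose one operator $v_i$ for every copy of $F$ in $G_\nu$. Every choice can be made as far to the right as we wish. So we can arrange that the indices of the leaves are sparse, that the indices of the chosen $v_i$ exceed their total number, and that the intervals of the chosen $v_i$ are separated. By Lemma~\ref{lem:bs} and~\eqref{eq:exponent}, the $v_i$ combine to block operators $V_\nu\colon G_\nu\to X$ with
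\begin{equation}\label{eq:V}
\biggnorm{\sum_\nu V_\nu g_\nu}\simeq\biggl(\sum_\nu\norm{g_\nu}^p\biggr)^{1/p}\qquad(g_\nu\in G_\nu).
\end{equation}
The operator
\[
S=\sum_{\omega\in\Omega}\sum_\nu(V_\nu U_\nu e_\omega)\otimes z_\omega^*
\]
satisfies the assumptions of Lemma~\ref{lem:corners}. Let $C_\omega$ be its corner at the right endpoint of the interval of $z_\omega$.

\emph{Step 3: The corners are bounded.} Fix $\omega\in\Omega$ and $x\in X$. Define $b\in\ell_p(\Omega)$ by $b_{\omega'}=z_{\omega'}^*(x)$ for $\omega'\le\omega$ and $b_{\omega'}=0$ otherwise. Then $\norm{b}_p\lesssim\norm{x}$ by~\eqref{eq:sparse}, and $C_\omega x$ is the sum of $V_\nu U_\nu b$ over the nodes $\nu$ listed after $\omega$. Such a node has a leaf $\ge\omega$ below it. If $U_\nu b\ne0$, it also has a leaf $\le\omega$ below it, and hence $\omega$ lies below $\nu$. Writing $\nu_l$ for the initial word of $\omega$ of length $l$, we obtain
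\[
C_\omega x=\sum_{l=0}^{h-1}V_{\nu_l}U_{\nu_l}b.
\]
Let $b^{(l)}$ be the restriction of $b$ to the leaves below $\nu_l$ which are not below $\nu_{l+1}$. By~\eqref{eq:child} we have $\norm{U_{\nu_l}b}\le\norm{b^{(l)}}_p+\norm{b}_p/T$. The $b^{(l)}$ have disjoint supports, so~\eqref{eq:V} gives
\[
\norm{C_\omega x}\lesssim\Bigl(1+\frac{h^{1/p}}{T}\Bigr)\norm{b}_p\lesssim\norm{x}.
\]

\emph{Step 4: Conclusion.} For a word $\sigma$ let $a_\sigma$ be the product of the $a_i$ over the letters $i$ of $\sigma$. The numbers $a_\sigma^p$ sum to one over the words of any fixed length. In particular $\Rad(a_\omega z_\omega)\simeq1$ by~\eqref{eq:sparse}. All nodes above $\omega$ are listed after $\omega$, so $C_\omega z_\omega=\sum_\nu V_\nu U_\nu e_\omega$. For arbitrary signs $\epsilon_\omega$, \eqref{eq:V} and~\eqref{eq:U} now give
\[
\biggnorm{\sum_\omega\epsilon_\omega a_\omega C_\omega z_\omega}^p\simeq\sum_\nu\norm{U_\nu(\epsilon_\omega a_\omega)_\omega}^p=\sum_{l=0}^{h-1}\ \sum_{\abs{\nu}=l}\ \sum_{\abs{\mu}=h-l-1}a_\nu^pa_\mu^p=h.
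\]
By~\eqref{eq:rad}, Lemma~\ref{lem:corners} and Step~3 we conclude that
\[
T\le h^{1/p}\simeq\Rad(C_\omega a_\omega z_\omega)\lesssim\Rad(a_\omega z_\omega)\simeq1.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:two}
One has $p=2$. The spaces repeated in $X$ or in $X^*$ have uniformly bounded type~$2$ constants.
\end{corollary}

\begin{proof}
The space $\IC$ is repeated in $X$ and in $X^*$. By Khintchine's inequality, Proposition~\ref{prop:tree} forces $p\le2$ and $p'\le2$.
\end{proof}

\section{The Structure Theorem}

\begin{theorem}\label{thm:structure}
Let $X$ be a Banach space with (MRP) and a Schauder decomposition with partial sum projections $(P_n)$. Then there is a constant $C$ with the following property: for every $n$ there is $N$ such that every $n$-dimensional subspace of $(\Id-P_N)X$ is $C$-isomorphic to $\ell_2^n$.
\end{theorem}

\begin{proof}
Let $K$ be strictly larger than the bound for the type~$2$ constants in Corollary~\ref{cor:two}. We claim that for every $m$ there is $N$ such that
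\begin{equation}\label{eq:type}
\Rad(x_k)\le K\biggl(\sum_{k=1}^m\norm{x_k}^2\biggr)^{1/2}
\end{equation}
for all block vectors $x_1,\dots,x_m$ beyond $N$, and likewise for block functionals. Otherwise there are subspaces $F_1,F_2,\dots$ of dimension at most $m$, supported in successive intervals, on which~\eqref{eq:type} fails. By compactness of the Banach--Mazur compactum, infinitely many of them are $2$-isomorphic to one of them. This space is repeated in $X$, respectively in $X^*$, which contradicts the choice of $K$.

Given block vectors $x_1,\dots,x_m$ beyond $N$, choose block functionals beyond $N$ with $\norm{x_k^*}=\norm{x_k}$ and $x_k^*(x_k)=\norm{x_k}^2$. Then $\sum_k\norm{x_k}^2\le\Rad(x_k^*)\Rad(x_k)$, and~\eqref{eq:type} for functionals gives
\[
\biggl(\sum_{k=1}^m\norm{x_k}^2\biggr)^{1/2}\le K\Rad(x_k).
\]
By density, both inequalities hold for any $m$ vectors of $(\Id-P_N)X$. The Gaussian type~$2$ and cotype~$2$ constants of a space of real dimension $m$ are attained on $m$ vectors up to a universal factor~\cite{Tom79}. By Kwapie\'n's theorem~\cite{Kwa72}, their product bounds the distance to Hilbert space. Taking $m=2n$ gives the assertion.
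\end{proof}

For finite-dimensional decompositions we can also remove the UMD assumption from the theorem of Kalton and Lancien. We replace it by a renorming in the style of Pisier~\cite{Pis75}, followed by the blocking technique of Johnson and Zippin~\cite{JZ72}.

\begin{theorem}\label{thm:fdd}
Let $X$ be a Banach space with (MRP) and a finite-dimensional decomposition, for instance a Schauder basis. Then $X$ is asymptotically Hilbertian. Moreover, there are integers $0=n_0<n_1<\cdots$ such that $X$ is canonically isomorphic to the $\ell_2$-sum of the spaces $P_{(n_k,n_{k+1}]}X$.
\end{theorem}

\begin{proof}
The first assertion is Theorem~\ref{thm:structure}. Asymptotically Hilbertian spaces are reflexive by a result of Johnson, see~\cite[Chapter~14]{Pis89}. Hence $(P_n^*)$ defines a finite-dimensional decomposition of $X^*$.

\emph{Step 1.} There are $N$ and $c$ such that
\begin{equation}\label{eq:upper}
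\IE\biggnorm{\sum_{k=1}^nr_k\alpha_ky_k}^2\le c\,\IE\sum_{k=1}^n\abs{\alpha_k}^2
\end{equation}
for all block vectors $y_1<\dots<y_n$ beyond $N$ of norm at most one and all predictable scalars $\alpha_k$.

To see this, let $y_k$ be supported in $(m_{k-1},m_k]$, where $m_0=N$. Choose $n$ sparse indices whose blocks lie beyond $m_n$, write $z_k,z_k^*$ for these blocks, and put
\[
Q_k=P_{m_{k-1}}+\sum_{j\le k}z_j\otimes z_j^*+y_k\otimes z_k^*.
\]
The operator $Q_k$ is the projection onto the span of $P_{m_{k-1}}X$, $z_1,\dots,z_{k-1}$ and $z_k+y_k$, along the common kernel of $P_{m_{k-1}},z_1^*,\dots,z_k^*$. The ranges increase and the kernels decrease with $k$, so $(Q_k)$ is a chain. By~\eqref{eq:sparse} with $p=2$ it is bounded by a constant $L\lesssim1$, and we take $N=N(L)$. The martingale transform by $(Q_k)$ maps $f=\sum_kr_k\alpha_kz_k$ to $f+\sum_kr_k\alpha_ky_k$. So~\eqref{eq:upper} follows from Lemma~\ref{lem:chains} and~\eqref{eq:sparse}.

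\emph{Step 2.} For $m\ge N$ and $x\in X$ let
\[
\phi_m(x)=\sup\biggl\{\IE\biggnorm{x+\sum_kr_k\alpha_ky_k}^2-2c\,\IE\sum_k\abs{\alpha_k}^2\biggr\},
\]
where the supremum runs over all finite families as in Step~1 that lie beyond $m$. The functions $\phi_m$ are convex and $2$-homogeneous, they decrease with $m$, and $\norm{x}^2\le\phi_m(x)\le2\norm{x}^2$. Hence they are uniformly Lipschitz on bounded sets and converge to a convex function $\phi$ with the same bounds. For a block vector $y\neq0$ beyond $m$ we have
\begin{equation}\label{eq:concave}
\phi(x+y)+\phi(x-y)\le2\phi_m(x)+4c\norm{y}^2.
\end{equation}
Indeed, choose a family beyond $y$ whose value at $x+y$ is at least $\phi(x+y)-\epsilon$. Then choose a family further to the right whose value at $x-y$ is at least $\phi(x-y)-\epsilon$. Start with the step $r_1y$, and continue with the first family on $\{r_1=1\}$ and with the second on $\{r_1=-1\}$. The resulting coefficients are predictable, and~\eqref{eq:concave} follows as $\epsilon\to0$.

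\emph{Step 3.} For all $n$ and $\epsilon>0$ there is $m>n$ such that
\begin{equation}\label{eq:smooth}
\phi(x+y)\le(1+\epsilon)\phi(x)+(4c+8)\norm{y}^2
\end{equation}
for all $x\in P_nX$ and all block vectors $y$ beyond $m$.

Otherwise~\eqref{eq:smooth} fails for pairs $(x_m,y_m)$ with $y_m$ beyond $m$. It holds trivially when $\norm{y}\ge\norm{x}$, so we may assume $\norm{y_m}\le\norm{x_m}=1$. Along a subsequence, $x_m$ converges to some $x$. By reflexivity, $y_m\to0$ weakly. As $\phi$ is weakly lower semicontinuous, we get $\liminf\phi(x_m-y_m)\ge\phi(x)$. Moreover $\phi_m(x_m)\to\phi(x)$. Thus~\eqref{eq:concave} gives $\phi(x_m+y_m)\le\phi(x)+4c\norm{y_m}^2+o(1)$, a contradiction.

\emph{Step 4.} Steps 1--3 apply to $X^*$ as well. Choose $(n_k)$ such that~\eqref{eq:smooth} and its dual version hold with $n=n_k$, $m=n_{k+1}$ and $\epsilon=2^{-k}$. Let $(x_k)$ be a finite sequence with $x_k$ supported in $(n_k,n_{k+1}]$. Iterating~\eqref{eq:smooth} over the even and the odd $k$ separately, we obtain $\norm{\sum_kx_k}^2\lesssim\sum_k\norm{x_k}^2$. The same estimate holds in $X^*$, and by duality it gives the reverse inequality in $X$.
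\end{proof}

\begin{corollary}\label{cor:consequences}
Let $X$ be an infinite-dimensional Banach space.
\begin{thm_enum}
\item If $X$ has a finite-dimensional decomposition and is not reflexive, or contains the spaces $\ell_q^n$ uniformly for some $q\in[1,\infty]\setminus\{2\}$, then $X$ fails (MRP).
\item Suppose that $X$ has a Schauder decomposition whose tails $(\Id-P_N)X$ contain uniformly isomorphic copies of $X$. Then $X$ has (MRP) if and only if it is isomorphic to a Hilbert space.
\item If all closed subspaces of $X$ have (MRP), then $X$ is asymptotically Hilbertian.
\end{thm_enum}
\end{corollary}

\begin{proof}
(a) If $X$ contains the spaces $\ell_q^n$ uniformly, then so does every subspace of finite codimension, with the same constant. Now use Theorem~\ref{thm:fdd}.

(b) If $X$ has (MRP), then all its finite-dimensional subspaces are uniformly Hilbertian by Theorem~\ref{thm:structure}, and hence $X$ is Hilbertian. The converse is de Simon's theorem.

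(c) Suppose not. For every $C\in\IN$ there is then $n(C)$ such that each subspace of finite codimension contains an $n(C)$-dimensional subspace which is not $C$-Hilbertian. Mazur's construction of basic sequences produces a finite-dimensional decomposition of a subspace of $X$ which, for every $C$, contains infinitely many such spaces. This contradicts Theorem~\ref{thm:structure}.
\end{proof}

\begin{remark}
Part (a) applies to $(\bigoplus_nF_n)_{\ell_2}$ whenever the finite-dimensional spaces $F_n$ contain uniform copies of $\ell_q^n$ for a fixed $q\ne2$, complemented or not. Such a space is UMD if the $F_n$ are subspaces of a reflexive $L_r$-space, and it satisfies the conclusion of the theorem in~\cite{KL02}. Part (b) applies to all spaces with a spreading basis, conditional or not.
\end{remark}

\begin{remark}
There are non-Hilbertian spaces which satisfy both conclusions of Theorem~\ref{thm:fdd}, such as $(\bigoplus_n\ell_{q_n}^{k_n})_{\ell_2}$ for suitable $q_n\to2$ and $k_n\to\infty$. These particular spaces fail (MRP) by~\cite{KL00}. We do not know whether all non-Hilbertian asymptotically Hilbertian $\ell_2$-sums fail it. By Theorem~\ref{thm:fdd}, this is the only case of the problem for spaces with a basis that remains.
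\end{remark}

\section{A Separable Counterexample}

We finally show that the decomposition cannot be dropped from the preceding theorems. We use two results on real Banach spaces. Recall that a space has the \emph{compact approximation property} if its identity can be approximated by compact operators, uniformly on compact sets.

\begin{theorem}[Argyros--Motakis~\cite{AM14}]\label{thm:am}
There is a separable reflexive real Banach space $Z$ such that every infinite-dimensional closed subspace $Y$ of $Z$ has the following properties.
\begin{thm_enum}
\item Every bounded operator on $Y$ is the sum of a multiple of the identity and a strictly singular operator.
\item The product of any three strictly singular operators on $Y$ is compact.
\item $Y$ admits $\ell_1$ as a spreading model. In particular, $Y$ has no nontrivial type.
\end{thm_enum}
\end{theorem}

\begin{theorem}[Szankowski~\cite{Sza78}, see {\cite[Theorem~1.g.6]{LT79}}]\label{thm:szankowski}
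If all closed subspaces of a Banach space have the compact approximation property, then the space has type $2-\epsilon$ and cotype $2+\epsilon$ for all $\epsilon\in(0,1)$.
\end{theorem}

The role of strictly singular resolvents for semigroups on hereditarily indecomposable spaces goes back to R\"abiger and Ricker~\cite{RR96}. The additional observation here is that resolvents approximate the identity.

\begin{theorem}\label{thm:counterexample}
There is a separable reflexive Banach space $X$, not isomorphic to a Hilbert space, with the following properties.
\begin{thm_enum}
\item Every $C_0$-semigroup on $X$ has a bounded generator. In particular, $X$ has (MRP).
\item Every pseudo-sectorial operator $A$ on $X$ is bounded, has closed range, and has a bounded $H^\infty(\Sigma_\theta)$-calculus for all $\theta\in(\omega(A),\pi)$.
\end{thm_enum}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:szankowski}, the space $Z$ of Theorem~\ref{thm:am} has a closed subspace $Y$ without the compact approximation property. Let $X$ be the complexification of $Y$. No bounded sequence of compact operators on $X$ converges strongly to $\Id$, since otherwise their real parts would do so on $Y$. In particular, $X$ is not Hilbertian.

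Every operator on $X$ has the form $T_1+iT_2$ with $T_1,T_2\in\mathcal{B}(Y)$. Those for which $T_1$ and $T_2$ are strictly singular form an ideal $\mathcal{J}$. By Theorem~\ref{thm:am} we have $\mathcal{B}(X)=\IC\Id\oplus\mathcal{J}$, and products of three elements of $\mathcal{J}$ are compact. If $\lambda\ne0$ and $S\in\mathcal{J}$, then
\[
(\lambda+S)(\lambda^2-\lambda S+S^2)=\lambda^3+S^3
\]
is a Fredholm operator. The two factors commute, so $\lambda+S$ is Fredholm too. Hence every operator outside $\mathcal{J}$ has closed range.

Let $A$ be pseudo-sectorial, or let $-A$ generate a $C_0$-semigroup. In both cases the operators $R_t=t(t+A)^{-1}$ are uniformly bounded for large $t$ and converge strongly to $\Id$ as $t\to\infty$. If all of them belonged to $\mathcal{J}$, then the compact operators $R_t^3$ would converge strongly to $\Id$, which is impossible. So some $R_t$ has closed range. This range is the dense subspace $D(A)$. Thus $D(A)=X$ and $A$ is bounded, which proves (a) and the first assertion of (b).

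Let now $A$ be pseudo-sectorial. By reflexivity $X=N(A)\oplus\overline{R(A)}$, and as $t\to0$ the uniformly bounded operators $B_t=A(t+A)^{-1}$ converge strongly to the projection $P$ onto $\overline{R(A)}$. If $A\notin\mathcal{J}$, then $R(A)$ is closed. Suppose that $A\in\mathcal{J}$, so that $B_t\in\mathcal{J}$. Since $P$ is idempotent, one of $P$ and $\Id-P$ lies in $\mathcal{J}$ and is therefore compact. If $\Id-P$ were compact, then the compact operators $B_t^3+\Id-P$ would converge strongly to $\Id$. Hence $P$ has finite rank, and $R(A)$ is again closed.

It follows that $A$ is the direct sum of $0$ and a bounded invertible operator $A_0$, whose spectrum is a compact subset of $\Sigma_\theta$ for every $\theta>\omega(A)$. The Riesz--Dunford integral over a fixed contour in $\Sigma_\theta$ gives $\norm{f(A_0)}\le C_\theta\sup_{\Sigma_\theta}\abs{f}$ for all bounded holomorphic $f$ on $\Sigma_\theta$. This completes the proof of (b).
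\end{proof}

\begin{remark}
The space of Theorem~\ref{thm:counterexample} has no nontrivial type, so it is far from being asymptotically Hilbertian. We do not know whether a separable UMD-space, for instance a subspace-quotient of a reflexive $L_p$-space, can have (MRP) without being isomorphic to a Hilbert space.
\end{remark}

\end{document}
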